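\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\oB}{\overline B}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\per}{\operatorname{Per}}

\begin{document}

\title{Universality of star-shaped sets and ill-posedness for volume preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $\R^n$, $n\ge3$, we show that every smooth volume preserving mean curvature flow is approximated, after an arbitrarily short time, by all weak solutions starting from a suitable smooth, strictly star-shaped and almost convex set. We also show that the flow is ill-posed for smooth data: arbitrarily small perturbations of one smooth set force the solution to follow any one of finitely many prescribed flows. Finally, viscosity solutions starting from a smooth strictly star-shaped set need not be unique. The proofs use barriers which require no bound on the Lagrange multiplier.
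\end{abstract}

\maketitle

\section{Introduction}

A family of bounded sets $(E_t)_{t\ge0}$ in $\R^n$ moves by volume preserving mean curvature flow if its outward normal velocity satisfies
\begin{equation}\label{model}
V=-H+\lam(t)\ \hbox{ on }\partial E_t,\qquad |E_t|=|E_0|.
\end{equation}
Here $H=k_1+\dots+k_{n-1}$ is the sum of the principal curvatures, positive on spheres. For smooth solutions $\lam(t)$ is the average of $H$. Smooth solutions can pinch off or collide with themselves \cite{MS}. They are then continued in a weak sense, for instance as the flat flows of Mugnai, Seis and Spadaro \cite{MSS} or the viscosity solutions of Kim and Kwon \cite{KK}.

Which geometric properties of $E_0$ control the evolution? Convex sets \cite{Hui} and nearly round sets \cite{EsS} converge to a ball. Kim and Kwon \cite{KK} proved convergence for sets with $\rho$-reflection, a strong form of star-shapedness which the flow preserves. For the flow without constraint, mean convexity \cite{EvS} and star-shapedness \cite{Son} each give uniqueness through all singularities, and star-shaped data produce only convex blow-ups \cite{Lin}. One would like a similar theory for \eqref{model}. The preservation of star-shapedness is described in \cite{KK} as suspected but unproved, and uniqueness of viscosity solutions is left open in \cite{KK,KKP}. Cabezas-Rivas and Miquel \cite{CM} showed that mean convexity can be lost, and asked for a useful condition between mean convexity and convexity.

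We show that there is no such theory for star-shaped or almost convex sets. Throughout the paper $n\ge3$. The word \emph{solution} refers to Definition~\ref{def:sol}, which includes all flat flows and all viscosity solutions in the sense of \cite{KK}. Write $\Om^r:=\{\sd_\Om\le r\}$, where $\sd_\Om$ is the signed distance, negative in $\Om$. We say that a solution \emph{$\e$-shadows} a smooth flow $(\Om_t)_{0\le t\le T}$ if, up to null sets,
\[
\Om_t^{-\e}\subset E_t\subset\Om_t^{\e}\qquad\hbox{for all }t\in[\e,T].
\]

\begin{THM}[Universality]\label{T1}
Let $(\Om_t)_{0\le t\le T}$ be any smooth solution of \eqref{model}, and let $\e>0$. There is a smooth, strictly star-shaped set $E_0$ with $|E_0|=|\Om_0|$ and
\begin{equation}\label{pinch}
H>0,\qquad k_1,\dots,k_{n-1}\ge-\e H\qquad\hbox{on }\partial E_0,
\end{equation}
such that every solution starting from $E_0$ $\e$-shadows $(\Om_t)$.
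\end{THM}

Every smooth set is the initial value of a smooth flow. Thus star-shapedness, even together with \eqref{pinch}, places no restriction on the approximate shape at positive times. Such sets develop any number of components, handles and cavities, and they can stay near any union of equal balls with disjoint closures for as long as one wishes.

\begin{THM}[Ill-posedness]\label{T2}
Let $(\Om_{j,t})_{0\le t\le T}$, $j=1,\dots,J$, be smooth solutions of \eqref{model} with the same volume, and let $\e>0$. There is one set $E_0$, a finite union of balls with disjoint closures, such that for each $j$:
\begin{itemize}
\item[(a)] By arbitrarily small translations of the balls of $E_0$ one obtains initial sets all of whose solutions $\e$-shadow $(\Om_{j,t})$.
\item[(b)] Some solution starting from $E_0$ itself $\e$-shadows $(\Om_{j,t})$.
\end{itemize}
\end{THM}

In particular no selection of solutions, by minimizing movements or otherwise, is continuous from initial sets in $C^\infty$ to solutions in $L^1$.

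\begin{THM}[Non-uniqueness for star-shaped sets]\label{T3}
For every $\e>0$ there are a smooth, strictly star-shaped set satisfying \eqref{pinch}, and two solutions $E,\widetilde E$ starting from it, such that $|E_T\triangle\widetilde E_T|>0$ for some $T$.
\end{THM}

The solutions in Theorem~\ref{T2}(b) and Theorem~\ref{T3} are viscosity solutions in the sense of \cite{KK}. They have $\lam\in L^2_{loc}$ and $\per(E_t)\le\per(E_0)$, and they are $\frac12$-H\"older continuous in $L^1$.

We now describe the mechanisms behind these results and their relation to earlier work.

\medskip
{\bf Transfer of volume.} The constraint moves volume instantly between distant places. In Theorem~\ref{T1} almost all the volume is stored in one long cylinder of small radius $a$, which we call the reservoir. It keeps $\lam$ of order $1/a$. Slightly thinner needles join the origin to a fine net in $\Om_0$, and they end in seeds slightly thicker than the reservoir. The needles disappear in time $O(a^2)$, and the seeds fill $\Om_0$ in time $O(a)$. The closest earlier results show the loss of a particular property. Besides \cite{CM}, Gao, Zhang and Zhang \cite{GZZ} found a plane curve which does not stay star-shaped. They also proved that star-shaped curves have global smooth flows, so the plane behaves differently.

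\medskip
{\bf Collisions.} With a prescribed forcing term, two balls which touch and then separate cause fattening. This observation of Bellettini and Paolini \cite{BP} is the starting point for Theorems~\ref{T2} and~\ref{T3}. For bounded prescribed forcing, the growth of a neck between tangent balls was proved for flat flows in \cite{FJM,JN1}. Here the forcing is an unknown which reacts to every collision, and it has no a priori bound. We show that a transversal collision of balls forces every solution to open a neck, and that this does not trigger other pairs of balls which barely miss each other. A reservoir then amplifies each neck to macroscopic size. For the flow without constraint, non-uniqueness from smooth data arises differently, at conical singularities \cite{IW}.

\medskip
{\bf Scope of the results.} Our examples are compatible with uniqueness up to the first singular time \cite{JN2}, and with the results on large-time behavior in \cite{JN3,AJJ,KL}. They lie outside the reflection classes of \cite{KK,KKP}. The sets in Theorem~\ref{T1} have large diameter and perimeter. The latter cannot be avoided in general, by the H\"older estimate for flat flows. We do not claim that the flat flow from a fixed initial set is non-unique. The solutions in Theorem~\ref{T2}(b) and Theorem~\ref{T3} are limits of discrete flows with converging initial sets, and one solution in Theorem~\ref{T3} is a concatenation of two such limits.

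\medskip
Section~\ref{sec:not} contains the notion of solution and the comparison tools. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{sec:ap}, \ref{sec:col} and~\ref{sec:non}. The two arguments that concern the discrete scheme are in the appendices.

\section{Preliminaries and a notion of solution}\label{sec:not}

\subsection{Notations}
\begin{itemize}
\item $m:=n-1$, and $\omega_k$ is the volume of the unit ball of $\R^k$.
\item $Q:=\R^n\times[0,\infty)$, and $K_t:=\{x:(x,t)\in K\}$ for $K\subset Q$.
\item A \emph{smooth set} is a bounded open set with $C^\infty$ boundary. It is \emph{strictly star-shaped} if $(x-x_0)\cdot\nu>0$ on its boundary for some $x_0$, where $\nu$ is the outer normal.
\item $\Lam$ is a continuous function with $\Lam(0)=0$, which stands for $\int_0^t\lam$. When we restart the clock at time $s$, we replace $\Lam$ by $\Lam(s+\cdot)-\Lam(s)$.
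\end{itemize}
By parabolic scaling the volume can be normalized as we like.

\subsection{Solutions}
We use the distance function formulation, which goes back to Soner \cite{Son}.

\begin{DEF}\label{def:sub}
Let $K\subset Q$ be closed, and let $d(x,t):=\dist(x,K_t)\in[0,\infty]$. We call $K$ a \emph{$\Lam$-subflow} if:
\begin{itemize}
\item[(i)] every $(x,t)\in K$ with $t>0$ is a limit of points $(x_i,t_i)\in K$ with $t_i<t$;
\item[(ii)] if $\phi\in C^{2,1}$ and $d+\Lam-\phi$ has a local minimum relative to $\{t\le t_0\}$ at a point $(x_0,t_0)$ where $t_0>0$ and $0<d<\infty$, then $\phi_t\ge\Delta\phi$ at that point.
\end{itemize}
\end{DEF}

Given (i), it suffices to check (ii) at two-sided local minima, by the usual penalization $\e/(t_0-t)$.

\begin{DEF}\label{def:sol}
A family of measurable sets $(E_t)$ is a \emph{solution} starting from a bounded open set $E_0$ if $|E_t|=|E_0|$ for all $t$, and there are $\Lam$ and sets $U\subset K\subset Q$ such that:
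\begin{itemize}
\item $K$ is a $\Lam$-subflow, and $Q\setminus U$ is a $(-\Lam)$-subflow;
\item $E_0\subset U_0$ and $K_0\subset\overline E_0$;
\item $U_t\subset E_t\subset K_t$ up to null sets, for every $t$.
\end{itemize}
The solution is \emph{$\delta$-close} to $\Om$ at time $t$ if $\Om^{-\delta}\subset U_t\subset K_t\subset\Om^\delta$.
\end{DEF}

\begin{rem}\label{rem:KK}
If $K$ is a $\Lam$-subflow and $\Theta\ge\Lam$, then $K_t+\oB_{\Theta(t)-\Lam(t)}$ is a $\Theta$-subflow. Indeed, outside this set its distance function plus $\Theta$ equals $d+\Lam$. In \cite{KK}, a subsolution is a set for which these enlargements, with $\Theta\in C^1$, are level set subsolutions of $V=-H+\Theta'$. For $C^1$ functions $\Theta$ the level set notion is equivalent to Definition~\ref{def:sub}; see \cite{Son,ESS} and \cite[Chapter 5]{Gig}. Letting $\Theta\downarrow\Lam$, we see that every viscosity solution of \cite{KK} is a solution, with $K$ and $U$ the closure and the interior of its space-time track $E$.

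Conversely, a solution with absolutely continuous $\Lam$ is a viscosity solution of \cite{KK} after each $E_t$, $t>0$, is changed by a null set. Take $U\cup(E\cap K)$, add a countable dense subset of $K$, and remove a countable dense subset of $Q\setminus U$. These two subsets can be chosen disjoint by (i).
\end{rem}

\begin{rem}\label{rem:local}
A test function touching $d$ from below at $x_0$ can be translated along the segment from $x_0$ to a nearest point of $K_{t_0}$, and it keeps touching after a constant is subtracted. So (ii) is a local property of $K$. In particular, if on some time interval $K$ is a finite disjoint union of closed sets, then each of these \emph{parts} is a subflow.

Since (i) and (ii) look only backward in time, solutions can also be concatenated. One may continue from time $s$ by any solution starting from an open set $G$ of the same volume with $U_s\subset G\subset K_s$.
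\end{rem}

The discrete flow of \cite{MSS} with step $h$ is defined by letting $E_{kh}$ minimize
\begin{equation}\label{scheme}
F\mapsto\per(F)+\frac1h\int_F\sd_{E_{(k-1)h}}dx+\frac1{\sqrt h}\big||F|-|E_0|\big|.
\end{equation}
Our initial sets are bounded, have finite perimeter and negligible boundary, and are the interiors of their closures. For such sets we write $E_0^i\to E_0$ if the $E^i_0$ lie in a fixed ball, $\per(E_0^i)\to\per(E_0)$, and $\chi_{E_0^i}\to\chi_{E_0}$ locally uniformly off $\partial E_0$. A \emph{limit flow} from $E_0$ is a limit of discrete flows with steps $h_i\to0$ and initial sets $E_0^i\to E_0$. Flat flows are the case $E_0^i=E_0$. The following is proved in Appendix~\ref{ap:flat}.

\begin{prop}\label{prop:flat}
Every limit flow is a solution with $\Lam\in H^1_{loc}$ and $\per(E_t)\le\per(E_0)$, and it is $\frac12$-H\"older continuous in $L^1$. If $E_0^i\to E_0$, then limit flows from $E_0^i$ subconverge to a limit flow from $E_0$. Here $E_t$ converges in $L^1$ and $\Lam$ converges, both locally uniformly in time, while $K$ and $Q\setminus U$ converge in the Kuratowski sense.
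\end{prop}

\subsection{Barriers}
Let $S_t$ be compact sets, continuous in the Hausdorff distance. We say that $V<-H\pm\lam$ holds at a boundary point $(x,t)$ if $f:=\sd_{S_t}\pm\Lam(t)$ is $C^{2,1}$ near that point and $f_t>\Delta f$ there. For $\Lam\in C^1$ this has its usual meaning. All our barriers are parallel sets of smooth families, at a distance which differs from $\pm\Lam$ by a $C^1$ function. We may therefore compute as if $\lam=\Lam'$ existed, since it cancels from the inequality.

\begin{lem}\label{lem:bar}
Let $K$ be a $\Lam$-subflow, and let $\dist(S_0,K_0)>\beta>0$. Suppose that at each $x\in\partial S_t$, $0<t\le\tau$, either $d(x,t)>\beta$ or $V<-H-\lam$. Then $\dist(S_t,K_t)>\beta$ on $[0,\tau]$.
\end{lem}

\begin{proof}
Let $t_0$ be the first time at which the distance is at most $\beta$. By (i) it equals $\beta$, and it is attained at some $x_0\in\partial S_{t_0}$. For $t\le t_0$ we have $d\ge\beta-\sd_{S_t}$, with equality at $(x_0,t_0)$. So $\beta-f$ touches $d+\Lam$ from below, and (ii) gives $f_t\le\Delta f$, a contradiction.
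\end{proof}

Such an $S$ is an \emph{outer barrier}. Applied to $Q\setminus U$, the lemma keeps \emph{inner barriers}, which satisfy $V<-H+\lam$, inside $U$. Unless $\beta$ is specified we take it small. It is then enough that the remaining boundary points form a compact set outside $K$, respectively inside $U$. Unbounded outer barriers are truncated far from $K$.

\begin{lem}\label{lem:ball}
\begin{itemize}
\item[(a)] A $\Lam$-subflow satisfies $K_t\subset K_0+\oB_r$, where $r=\max_{[0,t]}\Lam+\sqrt{2nt}$.
\item[(b)] Let $r(t)>0$ solve
\begin{equation}\label{ballode}
r(t)=r(0)+\Lam(t)-\int_0^t\frac m{r}.
\end{equation}
If $B_{r(0)}(x)\subset U_0$, then $B_{r(t)}(x)\subset U_t$. A part of $K$ which starts in $\oB_{r(0)}(x)$ stays in $\oB_{r(t)}(x)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), use as outer barriers the balls whose radius at time $s$ is $\max_{[0,t]}\Lam-\Lam(s)+\sqrt{2n(t'-s)}$, and let $t'\downarrow t$. For (b), use the ball of radius $r-\gamma e^{Ct}$ and the exterior of the ball of radius $r+\gamma e^{Ct}$, with $C$ large, and let $\gamma\to0$.
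\end{proof}

By (a), a splitting of $K_s$ into disjoint compact sets extends to a splitting of $K$ for a short time. By (i), it then persists as long as our estimates keep the parts a positive distance apart. We use this continuity argument without further comment.

\subsection{Stability of smooth flows}
In this subsection all smooth sets have the volume of the solution.

\begin{prop}\label{prop:stab}
For every smooth flow $(\Om_t)_{0\le t\le T}$ there are $C,\delta_0>0$ with the following property. A solution which is $\delta$-close to $\Om_0$ at time $s$, with $\delta<\delta_0$, is $C\delta$-close to $\Om_t$ at time $s+t$ for all $t\le T$.
\end{prop}

\begin{proof}
Take $s=0$. Let $\lam^0$ be the multiplier of $\Om_t$, and let $D:=\Lam-\int_0^t\lam^0$. Near $\partial\Om_t$ we have
\[
|\partial_t\sd_{\Om_t}-\Delta\sd_{\Om_t}+\lam^0|\le C_0|\sd_{\Om_t}|.
\]
Put $g:=2\delta e^{4C_0t}$. As long as $|D|\le2g$, the set $\Om_t^{D-g}$ is an inner barrier, and $\{\sd_{\Om_t}\ge D+g\}$ is an outer barrier. Comparing volumes gives $D-g\le0\le D+g$. Hence $|D|\le g$ on all of $[0,T]$.
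\end{proof}

The next lemma removes thin pieces, however much volume they carry.

\begin{lem}\label{lem:rem}
Let $\Om$ be a smooth set. Let $Z$ be a finite union of points and segments, at distance at least $1$ from each other and from $\Om$. Suppose that $\Om^{-\delta}\subset U_s$ and $K_s\subset\Om^\delta\cup(Z+\oB_\delta)$, where $\delta<\delta_0(\Om)$. Then the solution is $C(n)\delta$-close to $\Om$ at some time in $[s,s+35\delta^2]$. Until that time $|\Lam-\Lam(s)|\le3\delta$.
\end{lem}

\begin{proof}
Take $s=0$. While $|\Lam|\le4\delta$ and $t\le35\delta^2$, the set $\Om^{-\delta+\Lam-C_0t}$ is an inner barrier for a suitable $C_0(\Om)$. The volume constraint then gives $\Lam\le\delta+C_0t<2\delta$. Therefore $\sigma:=4\delta+\Lam-t/(7\delta)$ first reaches $\delta$ at a time $t'\le35\delta^2$. Until then $\sigma\le6\delta$ and $|\Lam|\le3\delta$. By Lemma~\ref{lem:ball}(a), $K$ and $Q\setminus U$ advance by at most $C\delta$.

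Consider the part of $K$ near one piece of $Z$. The set of points at distance at least $\sigma$ from that point, or from the line containing that segment, is an outer barrier, because $(n-2)/\sigma>1/(7\delta)$. Apply Lemma~\ref{lem:bar} with $\beta=2\delta$. At time $t'$ every point is within $\delta$ of the barrier, so the part is empty.
\end{proof}

A \emph{ball flow} is a finite family of radii solving
\begin{equation}\label{ballflow}
r_i'=\lam-\frac m{r_i},\qquad\lam=m\frac{\sum r_i^{n-2}}{\sum r_i^{n-1}}.
\end{equation}
A radius which reaches zero is removed from the system and stays zero. Balls with these radii and fixed centers solve \eqref{model} until they touch.

\begin{cor}\label{cor:balls}
Consider a ball flow on $[0,T]$ with radii at most $2$, and centers $x_i$ at mutual distance at least $10$. For every $\e>0$ there is $\delta>0$, independent of the centers, with the following property. If a solution is $\delta$-close to the union of the balls at time $0$, then $K$ splits into parts $K^i$ with
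\[
\oB_{r_i(t)-\e}(x_i)\subset U_t,\qquad K^i_t\subset\oB_{r_i(t)+\e}(x_i).
\]
Moreover $K_t^i=\emptyset$ if $r_i$ vanished before time $t-\e$.
\end{cor}

\begin{proof}
Use Proposition~\ref{prop:stab} until just before the first extinction time. Then use Lemma~\ref{lem:rem}, with $\Om$ the configuration at that time and $Z$ the centers of the vanishing balls. Repeat this finitely many times. All errors and time shifts can be made arbitrarily small by taking $\delta$ small.
\end{proof}

The same proof applies to a solution defined only on a shorter interval.

\section{Approximation of Smooth Flows by Star-Shaped Sets}\label{sec:ap}

Theorem~\ref{T1} follows from Proposition~\ref{prop:stab} and the main result of this section.

\begin{thm}\label{thm:fast}
Let $\Om$ be a smooth set of unit volume, let $\e>0$, and let $\delta<\delta_0(\Om)$. For small $a>0$, the set $E_0$ constructed below is strictly star-shaped, has unit volume and satisfies \eqref{pinch}. Every solution starting from it is $C(n)\delta$-close to $\Om$ at some time $t\le36\delta^2$.
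\end{thm}

We first construct $E_0$. Then we show that the ends of a thin cylinder influence its middle only at finite speed, and finally we follow the solution until the reservoir can be removed.

\medskip
{\bf The initial set.} After a translation, $0\in\Om^{-\delta}$ and $\Om\subset B_{z_0-2}(0)$ for some $z_0$. Choose a finite set $X\not\ni0$ with
\[
X\subset\Om^{-\delta}\subset X+B_{\delta/10},
\]
and a unit vector $e_0$, such that $e_0$ and the vectors $x/|x|$, $x\in X$, are distinct. Let $\alpha>0$ be a lower bound for the angles between them. Fix $0<\ell<\delta/20$ with $5\ell\le|x|$ on $X$.

Around each of these rays we use a coordinate $z$ along the ray and $y\in\R^{n-1}$ across it. The boundary of $\{|y|<p(z)\}$ has rotational curvature $1/(p\sqrt{1+p'^2})$ and profile curvature $-p''/(1+p'^2)^{3/2}$. So it satisfies $x\cdot\nu>0$ and \eqref{pinch} if
\begin{equation}\label{profile}
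p-zp'>0,\qquad pp''<\theta(1+p'^2),\qquad\hbox{where }\theta:=\frac\e{1+\e}.
\end{equation}

We attach needles to a ball by bending, as in Gromov and Lawson \cite{GL}. Follow $p=\sqrt{1-z^2}$ up to $z=\cos(\alpha/4)$, and continue by solving $pp''=\frac\theta2(1+p'^2)$. Along this equation $(1+p'^2)p^{-\theta}$ is constant, so $p'$ reaches $0$ at a positive value of $p$. From there on keep $p$ constant. The two jumps of $p''$ can be smoothed without violating \eqref{profile}. The ball is changed only within angle $\alpha/3$ of the ray, so we can do this for all rays at once. After a dilation we obtain a core of size $O(a)$ with half-infinite needles of radius $a$.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $z\ge\ell$ we replace the profiles by
\[
\begin{aligned}
p&=a\Big(1+2\eta\,\chi\Big(\frac{z-|x|}\ell+2\Big)\Big),&& z\le|x|+\ell,&&\hbox{on the ray through }x\in X,\\
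p&=a\big(1+\eta\,\chi(z-z_0-1)\big),&& z\le L,&&\hbox{on the ray through }e_0.
\end{aligned}
\]
We close each needle with a scaled copy of a fixed smooth convex cap with $H>0$. Fix $\eta\in(0,\frac12]$, independent of $a$, so small that $p-zp'>0$. Since $pp''=O(a^2)$ in the transitions, \eqref{profile} holds for small $a$. Finally choose $L$ so that $|E_0|=1$. Then
\begin{equation}\label{L}
\omega_{n-1}\big((1+\eta)a\big)^{n-1}L\to1\quad\hbox{as }a\to0.
\end{equation}

\begin{lem}\label{lem:cyl}
Let $0\le j\le n-2$, and write $x=(y,z)\in\R^{j+1}\times\R^{n-1-j}$. Let $Q\setminus U$ be a $(-\Lam)$-subflow. Suppose that $\rho(t)=\rho_0+\Lam(t)-\int_0^tj/\rho$ satisfies $\rho\ge b>0$ on $[0,\tau]$. If
\[
U_0\supset\{|y|<\rho_0,\ |z|\le l\}\quad\hbox{with}\quad l\ge2(\rho_0+b+10n\tau/b),
\]
then $U_\tau\supset\{|y|\le\rho(\tau)-b/2,\ |z|\le l/2\}$.
\end{lem}

\begin{proof}
Scale so that $b=1$. Define
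\[
q:=q_0(t)\cosh|z|,\qquad q_0:=e^{10nt-l+\rho_0},\qquad G:=|y|^2+q,\qquad S_t:=\{G\le1\}+\oB_{\rho(t)-1}.
\]
Then $S_0\subset U_0$, and $q\le\frac12$ for $|z|\le l/2$. So it suffices to show that $S$ is an inner barrier.

The set $\{G\le1\}$ is convex. On its boundary,
\[
|DG|^2=4(1-q)+q^2-q_0^2\in[\tfrac34,4].
\]
Its $j$ rotational curvatures equal $1/s$, where $s:=|DG|/2\ge\max(1-q,\frac13)$. On $\partial S_t$ they become $1/(s+\rho-1)\le1/\rho+3q$. A unit tangent vector $v$ orthogonal to these directions has $|v_y|^2\le|Dq|^2/|DG|^2\le\frac43q$. Hence $D^2G(v,v)\le\frac{11}3q$, and the other curvatures are at most $5q$. They only decrease on outer parallel sets. Thus on $\partial S_t$
\[
H\le\frac j\rho+5mq,\qquad V=\lam-\frac j\rho-\frac{10nq}{|DG|}\le\lam-\frac j\rho-5nq<-H+\lam.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:fast}}]
Constants do not depend on $a$ or on the solution. Let $b:=b_0a$, where $b_0\le\eta/8$ and $2b_0^{n-1}<1-|\Om^{-\delta/2}|$. Define $\rho$ by
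\begin{equation}\label{rho}
\rho(t)=(1+\eta)a+\Lam(t)-\int_0^t\frac{n-2}\rho.
\end{equation}
Let $t_3$ be the first time at which $\rho=3a$, $\rho=b$ or $\Lam=\delta/4$. For $s\le t\le t_3$ we have
\begin{equation}\label{Lam}
\frac t{3a}-2a\le\Lam(t)\le3a+\frac{nt}b,\qquad\Lam(t)-\Lam(s)\ge-3a.
\end{equation}
In particular $t_3\le Ca$. We first show that $\Lam(t_3)=\delta/4$.

\medskip
1. \emph{The case $\rho(t_3)=3a$ does not occur.} Since $t_3/b\le C$ and $L\to\infty$, Lemma~\ref{lem:cyl} with $j=n-2$ applies to the cylinder $z_0+2\le z\le L$ of the reservoir. If $\rho(t_3)=3a$, then $U_{t_3}$ contains a cylinder of radius $2.9a$ and length $(\frac12-o(1))L$. By \eqref{L} its volume exceeds $1$.

\medskip
2. \emph{The needles disappear.} Let
\[
\sigma:=\rho-\frac{\eta a}2-\frac{\eta t}{20a},
\]
and let $t_1$ be the first time at which $\sigma=b$. By Step 1 and \eqref{Lam}, $t_1\le60a^2/\eta$ and $t_1<t_3$. Up to time $t_1$, Lemma~\ref{lem:ball}(a) keeps $K_t$ within $C_1a$ of $E_0$.

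Fix a needle and a height $z_*$. We take $z_*\in[\ell,|x|-3\ell]$ on the ray through $x$, and $z_*\in[\ell,z_0+\frac12]$ on the ray through $e_0$. Consider the solid torus
\[
S_t:=\{(|y|-c)^2+(z-z_*)^2\le R^2\},\qquad c:=c_0a\,e^{-nt/b^2},\quad R:=c-\sigma.
\]
Choose $c_0$ so large that $R>200a/\eta$ and $c>(C_1+1)a$ on $[0,t_1]$. For small $a$ we have $\dist(S_0,K_0)\ge\eta a/2>2b$. On $\partial S_t$ put $u:=(c-|y|)/R\in[-1,1]$. Then
\[
V=-\sigma'+(1-u)c',\qquad H=\frac1R-\frac{(n-2)u}{|y|},\qquad\frac u{|y|}=\frac1\sigma-\frac{(1-u)c}{\sigma|y|}.
\]
Since $|y|\ge\sigma\ge b$ and $1/\sigma-1/\rho\ge\eta/(18a)$,
\[
V+H+\lam\le(n-2)\Big(\frac1\rho-\frac1\sigma\Big)+\frac\eta{20a}+\frac1R+(1-u)\Big(c'+\frac{(n-2)c}{b^2}\Big)<0.
\]
By Lemma~\ref{lem:bar} with $\beta=2b$, every point of $K_t$ with $z=z_*$ and $|y|\le c$ has $|y|<\sigma-2b$. At time $t_1$ there is no such point.

Hence $K_{t_1}$ consists of a main part within $4\ell$ of $X\cup\{0\}$, and a reservoir part in $\{z\ge z_0+\frac12\}$. By Lemma~\ref{lem:ball}(a) and \eqref{Lam}, these parts advance by at most $\delta/4+o(1)$ during $[t_1,t_3]$. So the main part stays in $\Om^{-\delta/2}$, and the reservoir part stays in $\{|y|\le\frac12,\ z_0+\frac14\le z\le L+1\}$.

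\medskip
3. \emph{The case $\rho(t_3)=b$ does not occur.} Around the ray through $e_0$ consider
\[
S_t:=\{\rho+\gamma e^{nt/b^2}\le|y|\le1,\ z_0\le z\le L+2\},\qquad0\le t\le t_3.
\]
Its inner wall satisfies $V<-H-\lam$, and by Step 2 the rest of its boundary misses $K$. Letting $\gamma\to0$, we find that the reservoir part lies in $\{|y|\le\rho\}$. If $\rho(t_3)=b$, then \eqref{L} gives $|K_{t_3}|\le|\Om^{-\delta/2}|+2b_0^{n-1}<1$, which is impossible. Thus $\Lam(t_3)=\delta/4$.

\medskip
4. \emph{The seeds grow.} Let $t_2:=200a^2/\eta$. By \eqref{Lam} and Step 3, $t_2<t_3$. Let $\rho_+$ solve \eqref{rho} with initial value $(1+2\eta)a$. Then $\rho_+-\rho\ge\eta a$, and so
\[
(\rho_+-\rho)'=(n-2)\Big(\frac1\rho-\frac1{\rho_+}\Big)\ge\frac\eta{12a}.
\]
Hence $\rho_+(t_2)\ge\rho(t_2)+16a$. Lemma~\ref{lem:cyl} with $l=\ell$ gives $\oB_{\rho(t_2)+15a}(x)\subset U_{t_2}$ for every $x\in X$.

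For $t\ge t_2$ put $r:=\rho+15a+\frac12\int_{t_2}^t(n-2)/\rho$. Since $r\ge6\rho$, we have $m/r<(n-2)/(2\rho)$, so $\oB_{r(t)}(x)$ is an inner barrier. By \eqref{rho}, $r(t_3)=\delta/8+O(a)>\delta/10$. Therefore $\Om^{-\delta}\subset U_{t_3}$.

By Steps 2 and 3, $K_{t_3}$ lies in the union of $\Om$ and the $3a$-neighborhood of a segment at distance at least $2$ from $\Om$. Lemma~\ref{lem:rem} completes the proof.
\end{proof}

\begin{rem}\label{rem:unif}
If $(\Om,X)$ varies continuously in a compact family, then $\alpha,\ell,z_0,\eta$ and $a$ can be chosen uniformly. The set $E_0$ then varies continuously in $C^\infty$.
\end{rem}

\section{Collisions and Discontinuous Dependence}\label{sec:col}

In this section we prove Theorem~\ref{T2}. The seeds are now pairs of balls which graze each other. A pair which merges will grow, and a pair which does not will vanish. We need a ball flow with a grazing radius, an upper bound for the volume of a neck, and a lower bound for its size.

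\begin{lem}\label{lem:graze}
Let $M,N\ge1$, and define $\varsigma>0$ by $M(1+\varsigma)^{n-2}\varsigma=2^{1-n}$. Consider the ball flow with one ball of radius $r_1$, $2N$ balls of radius $r_2$ and $M$ balls of radius $r_3$, where
\[
(r_1,r_2,r_3)(t_*)=(\tfrac12,1,1+\varsigma).
\]
It exists for all $t\le t_*$, and the radii have a common limit as $t\to-\infty$. Moreover $r_2'>0$ for $t<t_*$, and $r_2'<0$ just after $t_*$.
\end{lem}

\begin{proof}
In any ball flow the smallest radius decreases, the largest increases, and $(r_i-r_j)'=m(r_i-r_j)/(r_ir_j)$. This gives backward existence and the common limit.

By the choice of $\varsigma$ we have $r_2'(t_*)=0$. It remains to show that $r_2''<0$ at every critical point of $r_2$. Scale so that $r_2=1$ there. Then $\lam=m$, which means that
\[
A:=r_1^{n-2}(1-r_1)=Mr_3^{n-2}(r_3-1)>0.
\]
Now $r_2''=\lam'$ has the sign of
\[
\frac d{dt}\sum(r_i^{n-2}-r_i^{n-1})=mA\Big(\frac1{r_3}-\frac1{r_1}\Big)\Big((n-2)\Big(\frac1{r_1}+\frac1{r_3}\Big)-(n-1)\Big),
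\]
where the sum runs over all balls. This is negative, because $1/r_1+1/r_3=2+Ar_1^{1-n}-Ar_3^{1-n}/M>2$.
\end{proof}

In the next two lemmas $x=(w,\zeta)\in\R^{n-1}\times\R$, and $e$ is the unit vector in the $\zeta$ direction.

\begin{lem}\label{lem:vol}
Let $r\in[\frac12,1]$ and $\mu>0$. Let $K$ be a $\Lam$-subflow with $K_0\subset\oB_r(re)\cup\oB_r(-re)$. If $\Lam(t)\le\mu t$ on $[0,\tau]$, then
\[
|K_\tau|\le2|B_{r+(\mu-m/r)\tau}|+o(\tau)\quad\hbox{as }\tau\to0,
\]
with an error depending only on $n$ and $\mu$.
\end{lem}

\begin{proof}
By Remark~\ref{rem:KK} we may enlarge $K$ and assume that $\Lam=\mu t$. Let $Y:=\tau^{3/10}$. If $|w_0|\ge Y$, the slab $\{|\zeta|<Y^2/8,\ |w-w_0|\le Y/2\}$ misses $K_0$. Apply Lemma~\ref{lem:cyl} to $Q\setminus K$, with $-\mu t$ in place of $\Lam$, $j=0$ and $b=Y^2/16$. Its hypotheses hold because $\tau/Y^2=o(Y)$. Hence $K_t$ misses $\{\zeta=0,\ |w|\ge Y\}$ for all $t\le\tau$.

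Fix $\gamma\in(0,1)$ and define
\[
\tilde r(t):=r+\Big(\mu+\gamma-\frac mr\Big)t,\qquad g:=6Y^2e^{-|x|/Y+At/Y^2},\qquad S_t:=\{\zeta\ge0,\ \tilde r+g\le|x-re|\le2r\}.
\]
For $\zeta\ge0$ we have $|x-re|\le r+|x|^2$, so $S_t$ misses $\oB_Y$ when $\tau$ is small. Therefore the flat face of $S_t$ misses $K_t$. So does the outer sphere, by Lemma~\ref{lem:ball}(a).

On $S_t$ we have $|Dg|\le CY$ and $|D^2g|\le Cg/Y^2$. On the remaining boundary this gives
\[
V+H+\mu\le-\gamma+o(1)+(C-A/2)\,g/Y^2,
\]
which is negative for $A=A(n)$ large and $\tau$ small. So $K_\tau\cap\{\zeta\ge0\}$ lies in $\{|x-re|<\tilde r+g\}$. This set has volume at most $|B_{\tilde r(\tau)}|+CY^{n+1}$, and $Y^{n+1}=o(\tau)$ since $n\ge3$. The lower half is symmetric, and $\gamma$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:neck}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Let $0<\eta\le\kappa R$. Suppose that a solution satisfies
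\[
U_0\supset B_\eta\cup\{x\in B_R:|\zeta|>\kappa|x|\},\qquad|\Lam(t)|\le\kappa\max(\eta,\sqrt t)\ \hbox{ for }t\le R^2.
\]
Then $B_{\kappa\sqrt t}\subset U_t$ for $t\le(\kappa R)^2$.
\end{lem}

\begin{proof}
Put $\sigma(t):=\sqrt{t+\eta^2}$, $\gamma:=1/(20n)$ and $A:=4n/\gamma+1$. Choose $\kappa$ with $(2A+1)\kappa<\gamma/4$.

Fix $t\le(\kappa R)^2$, write $\sigma=\sigma(t)$, and let $|w|\le\sigma$. For $s\le t$, consider the ball with center $(w,\pm A\sigma)$ and radius
\[
A\sigma-\frac{\gamma\sigma}4+\Lam(s)-\frac{\gamma s}{4\sigma}.
\]
It is an inner barrier, and it starts in the double cone. At time $t$ it contains $(w,\pm\gamma\sigma)$. So these points belong to $U_t$.

Now let $p:=2\gamma\sigma-\Lam\in[\frac32\gamma\sigma,\frac52\gamma\sigma]$, and let
\[
S_t:=\Big\{|\zeta|\le\gamma\sigma,\ |w|\le\frac\sigma2-\sqrt{p^2-\zeta^2}\Big\}.
\]
Then $S_0\subset B_\eta$, and the two flat faces lie in $U$. On the lateral boundary $|w|\ge\sigma/4$, and
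\[
V\le\lam+\frac1{4\sigma},\qquad H\le-\frac1p+\frac{4n}\sigma\le-\frac{4n}\sigma.
\]
So $S$ is an inner barrier. It contains $B_{\gamma\sigma}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T2}}]
Part (b) follows from (a) and Proposition~\ref{prop:flat}. To prove (a), normalize the volume to $1$ and fix a small $\delta$.

\medskip
1. \emph{The initial set.} Choose disjoint finite sets $X_j$ with $X_j\subset\Om_{j,0}^{-\delta}\subset X_j+B_{\delta/10}$. Let $X$ be their union, and let $N:=\#X$. For $M$ large, take the ball flow of Lemma~\ref{lem:graze} from time $t_*-1$ on, and denote its total volume by $a^{-n}$. Until the last step we work in coordinates dilated by $1/a$.

Put the balls of radius $r_2$ at the points $x/a\pm e$, $x\in X$. Put the small ball and the $M$ \emph{reservoir balls} at spacing $10$ on a segment whose distance from every $a^{-1}\Om_{j,0}$ is at least $2/a$. This defines $E_0$.

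Fix $j$, and write $\Om:=\Om_{j,0}$. Move the centers of the pairs to
\[
x/a\pm(1-\vartheta)e\ \hbox{ for }x\in X_j,\qquad x/a\pm(1+\gamma)e\ \hbox{ for }x\in X\setminus X_j.
\]
We call these pairs \emph{active} and \emph{idle}, respectively. We choose first $M$ large, then $\gamma\in(0,1)$ arbitrarily, and then $\vartheta>0$ small. Constants do not depend on $M,\gamma,\vartheta$ or the solution, and $o_\vartheta(1)$ tends to zero with $\vartheta$ for fixed $M$.

By Proposition~\ref{prop:stab}, every solution is the ball flow until the active pairs touch. By (i), $U$ contains the open balls and $K$ lies in the closed balls at that time too. We restart the clock there. From now on $r_1,r_2,r_3$ are continued by \eqref{ballode}, with the function $\Lam$ of the solution. Their initial values are $(\frac12,1,1+\varsigma)+o_\vartheta(1)$, and $r_2(0)=1-\vartheta$.

\medskip
2. \emph{First bounds.} Fix $b\in(0,\frac12)$ with $2b^n<1-|\Om^{-\delta/2}|$. Let $t_3$ be the first time at which $r_3=b$ or $\Lam=\delta/(4a)$. The volume constraint gives $r_3\le2$, so $t-2\le\Lam(t)\le2+mt/b$ on $[0,t_3]$. Thus $t_3\le C/a$.

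By Lemma~\ref{lem:ball}(a), the pairs spread by at most $\min\{C(1+t),\delta/(3a)\}$ from their midpoints. They stay away from the segment. So the reservoir balls remain exact balls of radius $r_3$. The small ball is exact while $r_1>0$, and it always stays within radius $r_3$. The volume constraint now gives
\begin{equation}\label{r3}
|r_3-1|\le C(1+t)^n/M.
\end{equation}
In particular $t_3>\log^2M$, and different pairs are separate up to time $\log^2M$.

The difference $u:=r_3-r_2$ solves $u'=mu/(r_2r_3)$. On $[0,1]$ we get
\begin{equation}\label{crude}
u=O(1/M),\qquad r_2=1+O(1/M),\qquad\Lam(t)=mt+O(1/M).
\end{equation}
Let $\xi'=m-m/\xi$ with $\xi(0)=\frac12$. Since $-(\xi^n)'=nm\xi^{n-2}(1-\xi)$,
\begin{equation}\label{xi}
2^{-n}-\xi(t)^n<n2^{1-n}mt\qquad\hbox{for }t>0.
\end{equation}
So $\xi>0$ on $[0,\tau_1]$, where $\tau_1:=1/(2nm)$. By Gronwall's inequality $r_1=\xi+O(1/M)$ there. It follows that $\Lam(t)\le Ct$ on $[0,\tau_1]$, since otherwise all three radii would exceed their initial values at once.

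Let $t^\sharp$ be the first time at which $r_2=1+\gamma$, if there is one. Before $t^\sharp$ the idle balls are exact. For $t\le\min(\tau_1,t^\sharp)$, Lemmas~\ref{lem:vol} and~\ref{lem:ball} show that the volume outside the reservoir has grown by at most $Ct$. Hence $r_3(t)\ge r_3(0)-Ct/M$. Then $\Lam\ge-Ct$, so by Lemma~\ref{lem:ball}(b) the volume outside the reservoir has also dropped by at most $Ct$. We conclude that, for these $t$,
\begin{equation}\label{fine}
|r_2(t)-r_2(0)|+|r_3(t)-r_3(0)|\le Ct/M,\qquad|\Lam(t)|\le nt.
\end{equation}

\medskip
3. \emph{Idle pairs vanish without touching.} Suppose that $t^\sharp\le t_3$ exists. At that time no pair has lost volume, by Lemma~\ref{lem:ball}(b). So the reservoir has gained no more than the small ball has lost. We measure both amounts in units of $\omega_n$.

Put $t:=\min(\tau_1,t^\sharp)$. By \eqref{fine} and the equation for $u$,
\[
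u(t^\sharp)-u(0)\ge\varsigma\Big(\exp\Big(\frac{mt}{1+\varsigma}-\frac{Ct^2}M\Big)-1\Big)-o_\vartheta(1)\ge\varsigma\Big(\frac{mt}{1+\varsigma}+t^2\Big)-o_\vartheta(1).
\]
Also $r_3(t^\sharp)-r_3(0)\ge\gamma+u(t^\sharp)-u(0)$. By convexity and the definition of $\varsigma$, the gain is at least
\begin{equation}\label{gain}
nM\gamma+n2^{1-n}(mt+t^2)-o_\vartheta(1).
\end{equation}
If $t=\tau_1$, this exceeds $2^{-n}+o_\vartheta(1)$, the whole volume of the small ball. So $t=t^\sharp$.

The function $v:=r_1-\xi-(r_2-1)$ satisfies $v(0)=o_\vartheta(1)$ and $|v'|\le C(|v|+|r_2-1|)$. By \eqref{fine}, $|v|\le Ct^2/M+o_\vartheta(1)$. Since $r_2(t)>1$, \eqref{xi} bounds the loss by
\[
n2^{1-n}mt+Ct^2/M+o_\vartheta(1).
\]
This is less than \eqref{gain}, a contradiction.

So the idle balls remain separate and exact while $r_2>0$. Since $u'\ge u/2$, the radius $r_2$ reaches $\frac14$ at a time $t'\le C\log M$. By \eqref{r3}, $r_3$ is close to $1$ on $[t',t'+1]$. The exterior of the concentric ball of radius $\sigma:=r_3-\frac12-(t-t')$ is then an outer barrier for each idle ball, because $m/\sigma-m/r_3>1$. By Lemma~\ref{lem:bar} with $\beta=\frac18$, these parts of $K$ are empty when $\sigma=\frac1{10}$.

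\medskip
4. \emph{Active pairs merge.} Let $\lam_0$ be the multiplier of the ball flow at the collision. Since the collision occurs before $t_*$, Lemma~\ref{lem:graze} gives $\lam_0>m/r_2(0)$. Choose $\mu$ strictly between these two numbers. If $\Lam(t)\le\mu t$ near $t=0$, then Lemmas~\ref{lem:vol} and~\ref{lem:ball}(b) give
\[
|K_t|\le|K_0|+(\mu-\lam_0)\per(K_0)\,t+o(t)<|K_0|
\]
for small $t$, which is impossible. Hence there are $\nu>0$ and $s_i\downarrow0$ with $r_2(s_i)\ge r_2(0)+\nu s_i$.

Let $p$ be a contact point, and put $\eta_i:=\sqrt{\nu s_i}$ and $R:=\kappa/(2n)$. Then $U_{s_i}$ contains $B_{\eta_i}(p)$ and the double cone of Lemma~\ref{lem:neck} at $p$. By \eqref{fine}, for large $i$ and $t\le R^2$,
\[
|\Lam(s_i+t)-\Lam(s_i)|\le n(2s_i+t)\le\kappa\max(\eta_i,\sqrt t).
\]
Lemma~\ref{lem:neck} gives $B_{2c_0}(p)\subset U_{\tau_2}$, where $c_0>0$ and $\tau_2<\frac12$ depend only on $n$.

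Let $B:=B_1(p+e)$. Fix, up to translation, one connected smooth set $G$ with $B\subsetneq G\subset B\cup B_{c_0}(p)$. Let $G_t$ be its smooth evolution by $V=-H+m$ on a short interval $[0,\tau_3]$, with $\tau_3<\frac12$. The ball $B$ is stationary for this equation. By the strong maximum principle, $G_{\tau_3}\supset B_{1+2c_1}(p+e)$ for some $c_1=c_1(n)>0$. By \eqref{crude} we have $G^{-C/M}\subset U_{\tau_2}$, and the inner barrier from the proof of Proposition~\ref{prop:stab} applies with $\lam^0=m$ and $g=O(1/M)$. Thus
\[
B_{1+c_1}(p+e)\subset U_{\tau_2+\tau_3}.
\]

\medskip
5. \emph{Conclusion.} Continue the radius $1+c_1$ by \eqref{ballode}, and call it $r_+$. The difference $r_+-r_3$ starts above $c_1/2$, so it grows at a rate bounded below. Hence $r_+\ge c(1+t)$, and \eqref{ballode} gives
\[
r_+(t)\ge\Lam(t)-C\log(2+t).
\]

Return to the original scale. At the time corresponding to $t_3$, which is $O(a)$, the idle pairs are gone, and the active pairs lie in $\Om^{-\delta/2}$. If $r_3(t_3)=b$, the total volume would be at most $|\Om^{-\delta/2}|+2b^n<1$. So $\Lam(t_3)=\delta/(4a)$, and $ar_+(t_3)>\delta/5$. Therefore $U$ contains $\Om^{-\delta}$ at that time, while $K$ lies in the union of $\Om$ and the $2a$-neighborhood of a segment.

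By Lemma~\ref{lem:rem} and Proposition~\ref{prop:stab}, the solution $\e$-shadows $(\Om_{j,t})$, provided $\delta$ was chosen small enough. Since $\gamma$ and $\vartheta$ can be arbitrarily small, (a) follows.
\end{proof}

\section{Non-Uniqueness for Star-Shaped Sets}\label{sec:non}

In this section we prove Theorem~\ref{T3}. We use Theorem~\ref{thm:fast} to produce two nearly round bodies at an adjustable distance, and we find a grazing contact by a connectedness argument. To open a neck there, the bodies must be flat at all small scales. We obtain this by letting them grow from tiny sets, and by the following lemma, which is proved in Appendix~\ref{ap:geo}.

\begin{lem}\label{lem:refl}
Suppose that, for a limit flow, $K$ splits on $[t_0,t']$ into parts $K^i$ with $K^i_{t_0}\subset B_\varrho(x_i)$. Suppose also that $\oB_{2\varrho}(x_i)\subset U_t\cap K_t^i$ on an open subinterval. There $K^i_t$ is the closure of a radial graph
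\begin{equation}\label{graph}
G_i=\{x_i+s\omega:\ \omega\in S^{n-1},\ 0\le s<u_i(\omega)\}
\end{equation}
with $\operatorname{Lip}u_i\le2\varrho$, and $E_t\cap K_t^i=G_i$ up to a null set.
\end{lem}

Flatness also gives the bound on $\Lam$ required in Lemma~\ref{lem:neck}.

\begin{lem}\label{lem:mod}
Fix finitely many disjoint balls $B_{r_i}(\bar x_i)$ whose closures are disjoint, except that two of them touch at a point $\bar p$. There are $\delta_1,R>0$ with the following property. Let $G_i$ be disjoint radial graphs \eqref{graph} with
\[
|x_i-\bar x_i|+\|u_i-r_i\|_{C^{0,1}}\le\delta_1,
\]
and let $p$ lie in the closures of two of them. If $0<\eta\le R$ and $\bigcup G_i\subset E_0\subset\bigcup\overline G_i\cup\oB_\eta(p)$, then every solution from $E_0$ satisfies
\[
|\Lam(t)|\le\kappa\max(\eta,\sqrt t)\quad\hbox{for }t\le R^2.
\]
\end{lem}

\begin{proof}
Let $A:=8n/\kappa$. Call a direction $\omega$ at $x_i$ \emph{good} if its angle with $\bar p-\bar x_i$ is at least $\gamma$. We choose $\gamma$ small, and then $\delta_1$ and $R$ small.

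Fix $\sigma\in[\eta,R]$, and suppose that $|\Lam|$ first reaches $\kappa\sigma$ at a time $t\le\sigma^2$. For $s\le t$, consider the closed balls with
\[
\hbox{centers }\ x_i+(u_i(\omega)\mp A\sigma)\omega,\qquad\hbox{radii }\ A\sigma-\frac{\kappa\sigma}4\pm\Lam(s)-\frac{\kappa s}{4\sigma}.
\]
They are inner and outer barriers, respectively. At scale $\sigma$, $\partial G_i$ is uniformly close to a plane orthogonal to $\omega$. So the first ball starts in $G_i$, and for good $\omega$ the second starts outside $\overline E_0$.

Suppose that $\Lam(t)=\kappa\sigma$. By the first balls and Lemma~\ref{lem:ball}(a), $U_t$ contains the radial graphs of $u_i+\kappa\sigma/2$. Hence $|E_t|\ge\sum|G_i|+c\kappa\sigma$. This exceeds $|E_0|\le\sum|G_i|+\omega_n\sigma^n$.

Suppose that $\Lam(t)=-\kappa\sigma$. By Lemma~\ref{lem:ball}(a), $K_t$ lies in the radial graphs of $u_i+A\sigma$. In good directions the second balls improve this bound to $u_i-\kappa\sigma/2$. Hence
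\[
|E_t|\le\sum|G_i|-c\kappa\sigma+CA\gamma^{n-1}\sigma<|E_0|.
\]
Both cases are impossible.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T3}}]
1. \emph{A ball flow which starts from tiny balls.} Take the four balls of Lemma~\ref{lem:graze} with $M=N=1$. Center the two balls of radius $r_2$ at $\pm e$, and keep all other distances between centers at least $12$. Let $\delta_1$ and $R$ be given by Lemma~\ref{lem:mod} for the configuration at time $t_*$, in which $\bar p=0$. After decreasing them, the sets $G_i$ of that lemma also satisfy
\begin{equation}\label{cone}
\{x\in B_R(p):|(x-p)\cdot e|>\kappa|x-p|\}\subset\bigcup G_i.
\end{equation}
Fix $0<\tau\le(\kappa R)^2/2$ so that $r_1>\frac14$ and $r_2<1$ on $(t_*,T]$, where $T:=t_*+\tau$. Let $\varrho:=\min(\delta_1/8,1/20)$.

The common limit of the radii at $-\infty$ is less than $1$. Choose $t_e<t_*$ with $r_3(t_e)<1$. We change the flow before $t_e$ by adding $M'$ equal balls, of radius $r_0$, which vanish at $t_e$. This is possible because \eqref{ballflow} is regular at $r_0=0$ when $r_0$ is the independent variable: $dt/dr_0=r_0/(\lam r_0-m)$.

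As in Lemma~\ref{lem:graze}, the new flow extends to $t=-\infty$, and all radii have a common limit there. By conservation of volume this limit is less than $\varrho/2$ for large $M'$. Also $r_2\le r_3\le r_3(t_e)<1$ before $t_e$. After a shift of time we have a ball flow on $[0,T]$ with two properties:
\begin{itemize}
\item all radii are less than $\varrho/2$ on $[0,1]$;
\item $r_2\le1$, with equality only at $t_*$.
\end{itemize}

\medskip
2. \emph{A path of star-shaped sets.} Place the new balls far from each other and from the first four. For $|s|\le s_0$, move the center $e$ to $(1+s)e$, and denote by $\Om(s)$ the union of all balls at time $0$. We choose $s_0$ small, and then $\e_1<s_0/4$ small.

Apply Theorem~\ref{thm:fast} to $\Om(s)$, with the center of the star at the center $o$ of a fixed ball. Let the points of $X$ in the moving ball move with it. We choose the points so that any two of the vectors $x-o$ and $e_0$ are, together with $e$, linearly independent. This is a generic condition since $n\ge3$, and it keeps the rays distinct for all $s$. By Remark~\ref{rem:unif} we obtain a continuous path $E_0(s)$ of smooth, strictly star-shaped sets satisfying \eqref{pinch}.

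Let $\mathcal S(s)$ be the set of limit flows from $E_0(s)$. By Proposition~\ref{prop:stab}, we can arrange that at time $1$ all of them are as close as we like to the corresponding union of balls.

Call such a flow \emph{separated up to $t'$} if $K$ splits on $[1,t']$ into parts $K^i$, one for each ball, with $K^i_1\subset B_\varrho(x_i)$. In that case we may translate the part belonging to the moving ball far away. By Remark~\ref{rem:local} the result is again a solution, so Corollary~\ref{cor:balls} gives
\begin{equation}\label{sand}
\oB_{r_i(t)-\e_1}(x_i)\subset U_t\cap K^i_t,\qquad K_t^i\subset\oB_{r_i(t)+\e_1}(x_i)\qquad\hbox{for }1\le t\le t'.
\end{equation}
Moreover, the parts of the added balls are empty near $t_*$ and afterwards.

\medskip
3. \emph{A critical parameter.} Let $I$ be the set of $s$ such that every flow in $\mathcal S(s)$ is separated up to $T$. If a Kuratowski limit is separated, then so are the late terms of the sequence. Hence $I$ is relatively open in $[-s_0,s_0]$, by Proposition~\ref{prop:flat}. By \eqref{sand}, $s_0\in I$ and $-s_0\notin I$. Choose $s\in\overline I\setminus I$.

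Since $s\in\overline I$, the set $\mathcal S(s)$ contains a limit $E$ of flows separated up to $T$. By \eqref{sand}, for small $s_0$,
\begin{equation}\label{noneck}
|E_T\cap B_{(1-r_2(T))/2}(0)|=0.
\end{equation}

Since $s\notin I$, the set $\mathcal S(s)$ also contains a flow $E'$ which is not separated up to $T$. Let $t_c$ be the supremum of the times up to which it is separated. It is not separated up to $t_c$. By \eqref{sand}, only the two bodies near $\pm e$ can meet, and $2r_2(t_c)+2\e_1\ge2-s_0$. So $t_c\to t_*$ as $s_0\to0$.

Just before $t_c$, Lemma~\ref{lem:refl} shows that $E'_t$ consists of four disjoint radial graphs. By $L^1$ continuity and the Lipschitz bound, they converge uniformly as $t\uparrow t_c$ to disjoint radial graphs $G_i$. By (i), $K_{t_c}=\bigcup\overline G_i$. The closures of the two graphs near $\pm e$ must share a point $p$, since otherwise $E'$ would be separated up to $t_c$. For small $s_0$ the $G_i$ satisfy the hypotheses of Lemma~\ref{lem:mod}, and $p\to0$ as $s_0\to0$ by \eqref{sand}.

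\medskip
4. \emph{The second solution.} Let $G$ be the interior of $\bigcup\overline G_i$, and let $G(\eta)$ be the interior of $\overline G\cup\oB_\eta(p)$. By \eqref{cone} and Lemmas~\ref{lem:mod} and~\ref{lem:neck}, for small $\eta$ every flat flow from $G(\eta)$ contains $B_{\kappa\sqrt t}(p)$ at all times $t\le2\tau$. As $\eta\to0$ we obtain a limit flow from $G$ with the same property.

Let $\widetilde E$ be $E'$ up to time $t_c$, followed by this limit flow. By Remark~\ref{rem:local} it is a solution from $E_0(s)$. For small $s_0$ we have $\tau/2\le T-t_c\le2\tau$, so $\widetilde E_T$ contains $B_{\kappa\sqrt{\tau/2}}(p)$ up to a null set. This ball contains the origin, and \eqref{noneck} gives $|E_T\triangle\widetilde E_T|>0$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:flat}}\label{ap:flat}

Write $E_k$ for the open representative of the $k$-th minimizer of \eqref{scheme}, and let $d_k:=\sd_{E_k}$. We use the following facts from \cite[Section 3]{MSS}.
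\begin{itemize}
\item[(F1)] $|d_{k-1}|\le C(n)\sqrt h$ on $E_k\triangle E_{k-1}$. Both $E_k$ and its complement have positive density at each point of $\partial E_k$.
\item[(F2)] $E_k$ is an almost minimizer of perimeter. So $\partial E_k$ is $C^2$ near each point where a ball touches it from one side. There $H+d_{k-1}/h=\lam_k$, where $\lam_k$ is a constant.
\item[(F3)] $\per(E_k)+h^{-1/2}\big||E_k|-|E_0|\big|\le\per(E_0)$. On bounded time intervals the sets $E_k$ are bounded, $|E_k\triangle E_l|\le C|kh-lh|^{1/2}$, and $\sum h\lam_k^2\le C$.
\end{itemize}
The proofs in \cite{MSS} give constants which depend on $E_0$ only through bounds on its perimeter and diameter, and upper and lower bounds on its volume.

Let $\Lam^h$ be the piecewise linear function with slopes $\lam_k$. Along a subsequence, $\Lam^h$ converges locally uniformly to some $\Lam\in H^1_{loc}$. We may also assume that $\bigcup_k\overline E_k\times\{kh\}$ and $\bigcup_k(\R^n\setminus E_k)\times\{kh\}$ have Kuratowski limits, which we take as $K$ and $Q\setminus U$. Then $U_t\subset E_t\subset K_t$ up to null sets. We check that $K$ is a subflow; the argument for $Q\setminus U$ is symmetric. The use of discrete inequalities for the distance function follows \cite{CMP}.

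Let $d_k(x)>0$, and let $y\in\partial E_k$ be nearest to $x$. Since $d_{k-1}(y)\ge d_{k-1}(x)-d_k(x)$, (F2) gives
\begin{equation}\label{disc}
d_k(x)-d_{k-1}(x)+h\lam_k\ge hH(y).
\end{equation}

First, $H(y)\ge-m/d_k(x)$. Fix $r>0$, and let $h$ be small. By (F1), \eqref{disc} and induction on $k$,
\[
d_l(x)>2r+\operatorname*{osc}_{[lh,kh]}\Lam^h+\frac{m(k-l)h}r\qquad\hbox{implies}\qquad d_k(x)>2r.
\]
In the limit this gives (i) and $K_0\subset\overline E_0$.

Second, suppose that $\psi\in C^2$ touches $d_k$ from below at $x$. Since $d_k$ is $1$-Lipschitz, $\psi(\cdot+x-y)-d_k(x)$ touches $d_k$ from below at $y$. Hence $\Delta\psi(x)\le\Delta d_k(y)=H(y)$.

Now let $d+\Lam-\phi$ have a strict local minimum at $(x_0,t_0)$, where $d>0$ and $t_0>0$. Near this point $d$ is the lower relaxed limit of the $d_k$. So $d_k+\Lam^h(kh)-\phi(\cdot,kh)$ has local minima at points $(x,kh)\to(x_0,t_0)$. At these points \eqref{disc} gives
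\[
\phi(x,kh)-\phi(x,kh-h)\ge h\Delta\phi(x,kh).
\]
Letting $h\to0$ proves (ii).

The remaining estimates follow from (F3). All the convergences involved are metrizable, so the compactness statement follows by a diagonal argument. \qed

\section{Geometric Properties}\label{ap:geo}

We prove Lemma~\ref{lem:refl}. An open set $F$ has the \emph{reflection property} if the following holds for every hyperplane which misses $\oB_\varrho(x_i)$: whenever $x\in F$ lies on the far side of the hyperplane, its mirror image $x^*$ belongs to $F$. This is the condition of Feldman and Kim \cite{FK} used in \cite{KK}. For $n\le7$, Kwon and Liu \cite{KL} proved that separated pieces of the discrete flow preserve a strict version of it. We give an argument by polarization which works in all dimensions.

\medskip
1. Suppose that a nonempty piece $F$ of a discrete flow has the reflection property. Reflecting nearest points shows that $\sd_F(x^*)\le\sd_F(x)$ for $x$ on the far side. This inequality is strict. Indeed, it holds for all pairs of points near $(x,x^*)$, because their bisectors also miss the ball. So equality would make $x$ a local minimum and $x^*$ a local maximum of $\sd_F$. By (F1), local minima of $\sd_F$ are negative and local maxima are positive, a contradiction.

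\medskip
2. For small $h$ and $kh\in[t_0,t']$, the sets $E_k$ split into pieces $E_k^i$ near the parts $K^i$, a fixed distance apart. By (F1), $E_k^i$ lies within $C\sqrt h$ of $E^i_{k-1}$. At the first of these times $E^i_k\subset B_\varrho(x_i)$, so the reflection property holds trivially.

Suppose that it holds for $E^i_{k-1}$. Given a hyperplane, let $A$ be the set of $x\in E^i_k$ on the far side with $x^*\notin E_k^i$. By Step 1, $A^*$ also lies within $C\sqrt h$ of $E^i_{k-1}$, so it misses the other pieces. Replacing $A$ by $A^*$ is a polarization of $E_k^i$. It preserves the volume and does not increase the perimeter. If $|A|>0$, it strictly decreases the integral in \eqref{scheme}, again by Step 1. Hence $|A|=0$. Since $E^i_k$ is the interior of its closure, it has the reflection property.

\medskip
3. Take $x_i=0$. If $x\in E^i_k$ and $x'\notin E^i_k$, then considering their bisector gives
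\[
|x|^2-|x'|^2\le2\varrho|x-x'|.
\]
When $E_k^i\supset\oB_{2\varrho}$, this inequality implies that $E^i_k$ is a radial graph with Lipschitz constant at most $2\varrho$; see \cite[Lemmas 3.5--3.7]{KL}. For such graphs $L^1$ convergence is uniform convergence of the radial functions, and the lemma follows as $h\to0$. \qed

\end{document}
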